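\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Condensers with touching plates: a direct proof]{A direct proof of the solvability of the constrained minimum Riesz energy problem for condensers with touching plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dragnev, Fuglede, Hardin, Saff and Zorii proved that, for $\alpha\in(0,2]$, the weighted minimum $\alpha$-Riesz energy problem for a condenser with touching plates has a unique solution if the positive charge is dominated by a bounded measure of finite energy and the negative plate is not $\alpha$-thin at infinity. We give a short proof that uses no Green kernels, no balayage and no completeness theorem. We first let the negative charge have mass less than one, and obtain a minimizer from Fatou's lemma. The divergence of the Wiener series then shows that this minimizer has full mass. The argument is valid for every $\alpha\in(0,n)$.
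\end{abstract}

\subjclass[2020]{31C15}
\keywords{Condensers with touching plates, $\alpha$-Riesz kernels, constraints, external fields, thinness at infinity}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the main existence theorem of Dragnev, Fuglede, Hardin, Saff and Zorii \cite[Theorem~6.1]{DFHSZ}. That theorem concerns the $\alpha$-Riesz kernel $\kappa_\alpha(x,y):=|x-y|^{\alpha-n}$ on $\mathbb R^n$, where $n\geqslant3$ and $0<\alpha\leqslant2$, and a {\it generalized condenser\/} $\mathbf A=(A_1,A_2)$, in which $A_2$ is the complement of a domain $D$ and $A_1$ is relatively closed in $D$. One minimizes the energy, in the presence of an external field, over the signed measures $\mu$ such that $\mu^+$ and $\mu^-$ are probability measures on $A_1$ and $A_2$, respectively.

The plates may touch along a set of positive capacity, and the two charges can then cancel in the limit. The theorem asserts that a unique minimizer exists under the constraint $\mu^+\leqslant\xi$, where $\xi$ is a bounded measure of finite energy on $A_1$, provided that $A_2$ is not $\alpha$-thin at infinity. We prove this for both types of external field admitted in \cite{DFHSZ}; see Theorem~\ref{th-main}. The same proof covers all $\alpha\in(0,n)$ and all Borel sets $A_1$ disjoint from the closed set $A_2$.

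The proof in \cite{DFHSZ} passes to an equivalent problem for the $\alpha$-Green kernel of $D$. It depends on the theory developed by Fuglede and Zorii \cite{FZ}, in particular on the integral representation of balayage, the preservation of mass under balayage onto a set that is not thin at infinity, and the perfectness of the $\alpha$-Green kernel \cite[Theorems~3.17, 3.22, 4.11]{FZ}. The later extensions to vector measures \cite{FZ-vec} and to a weaker notion of energy \cite{FZ-weak} also use the Green kernel and require $\alpha\leqslant2$. All orders $\alpha\in(0,n)$ are allowed in \cite{DFHSZ2}, but there the plates may meet only in a set of zero capacity.

We work with the signed measures themselves and relax the condition $\mu^-(A_2)=1$ to $\mu^-(A_2)\leqslant1$. Two lemmas are then enough. By Lemma~\ref{l-lsc}, the energy is vaguely lower semicontinuous on signed measures, however close their positive and negative parts may be. The relaxed problem therefore has a solution. By Lemma~\ref{l-mass}, the energy of a measure of positive total charge can be lowered by placing a little more negative charge on $A_2$. The relaxed solution must therefore have $\mu^-(A_2)=1$. Both lemmas are proved in full. From potential theory we quote only the strict positive definiteness of $\kappa_\alpha$, the existence of equilibrium measures on compact sets, and Wiener's criterion, which serves to write the thinness hypothesis as a series.

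These ingredients have antecedents. The formula behind Lemma~\ref{l-lsc} is a variant, with continuous test functions, of the decomposition of Fefferman and de la Llave \cite{FL}; see also \cite{HS}. The case of that lemma needed here could also be deduced from the consistency of Riesz kernels, due to Cartan and Deny (see \cite{F1}). Lemma~\ref{l-mass} is a form of Deny's principle of positivity of mass. For $\alpha\leqslant2$ it follows from a theorem of Zorii \cite[Theorem~1.2]{Z-mass}, proved by balayage. In general it follows from the asymptotics of potentials at infinity found by Kurokawa and Mizuta \cite[Theorem~3.3]{KM}, which Dragnev, Orive, Saff and Wielonsky \cite[Section~2]{DOSW} applied to minimum energy problems for positive measures on conductors that are not thin at infinity. Relaxing a normalization to an inequality is a familiar device for condensers; see e.g.\ \cite{Z-vec}. Our contribution is to show that the two lemmas replace the whole Green kernel argument, and to give each a short direct proof.

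\section{Preliminaries}\label{sec-prel}

Fix $n\geqslant3$ and $\alpha\in(0,n)$, and put $s:=n-\alpha$. All measures are real Radon measures on $\mathbb R^n$. We write $\mu=\mu^+-\mu^-$ for the Hahn--Jordan decomposition, $|\mu|:=\mu^++\mu^-$, and $\langle u,\mu\rangle:=\int u\,d\mu$. A measure $\mu$ is {\it bounded\/} if $|\mu|(\mathbb R^n)<\infty$. {\it Vague\/} convergence $\mu_j\to\mu$ means that $\langle\varphi,\mu_j\rangle\to\langle\varphi,\mu\rangle$ for all continuous $\varphi$ of compact support.

We need two standard facts about positive measures. A sequence with bounded total masses has a vaguely convergent subsequence. If $\mu_j\to\mu$ vaguely and $\psi:\mathbb R^n\to[0,\infty]$ is lower semicontinuous (l.s.c.), then
\begin{equation}\label{lsc}
\langle\psi,\mu\rangle\leqslant\liminf_{j\to\infty}\,\langle\psi,\mu_j\rangle.
\end{equation}

The {\it potential}, {\it mutual energy\/} and {\it energy\/} are given, when they make sense, by
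\[U_\alpha^\mu(x):=\int\frac{d\mu(y)}{|x-y|^s},\qquad E_\alpha(\mu,\nu):=\langle U_\alpha^\nu,\mu\rangle,\qquad E_\alpha(\mu):=E_\alpha(\mu,\mu).\]
Let $\mathcal E_\alpha$ be the set of all $\mu$ with $E_\alpha(|\mu|)<\infty$. Since $\kappa_\alpha$ is strictly positive definite \cite[Theorem~1.15]{L}, $\mathcal E_\alpha$ is a linear space with inner product $E_\alpha(\mu,\nu)$ and norm $\|\mu\|_\alpha:=E_\alpha(\mu)^{1/2}$.

For a Borel set $Q$, let $\mathcal E_\alpha^+(Q)$ be the set of positive $\mu\in\mathcal E_\alpha$ with $\mu(\mathbb R^n\setminus Q)=0$. The {\it capacity\/} of $Q$ is
\[c_\alpha(Q):=\bigl[\inf\bigl\{E_\alpha(\mu):\ \mu\in\mathcal E_\alpha^+(Q),\ \mu(Q)=1\bigr\}\bigr]^{-1}.\]
As usual, {\it nearly everywhere\/} (n.e.) means outside a set of zero capacity. Directly from the definition, a Borel set of zero capacity is null for every measure in $\mathcal E_\alpha$.

Every compact set $K$ has finite capacity and carries an {\it equilibrium measure\/} $\gamma_K\in\mathcal E_\alpha^+(K)$, which has mass $c_\alpha(K)$ and satisfies $U_\alpha^{\gamma_K}\leqslant1$ on its support \cite[Chapter~II, Section~1]{L}. (If $c_\alpha(K)=0$, then $\gamma_K=0$.) If $x'$ is a point of the support nearest to $x$, then $|x'-y|\leqslant2|x-y|$ for all $y$ in the support. Hence
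\begin{equation}\label{equil}
\gamma_K(\mathbb R^n)=c_\alpha(K)\quad\text{and}\quad U_\alpha^{\gamma_K}\leqslant2^s\text{ \ on \ }\mathbb R^n.
\end{equation}

\section{$\alpha$-Riesz energy and $\alpha$-thinness at infinity}

\subsection{Lower semicontinuity of the energy of signed measures}

\begin{lemma}\label{l-lsc}
Let $\mu_j\to\mu$ vaguely, where the measures $\mu_j$ and $\mu$ are either all positive or all in $\mathcal E_\alpha$. Then $E_\alpha(\mu)\leqslant\liminf_{j\to\infty}E_\alpha(\mu_j)$.
\end{lemma}

\begin{proof}
For $z\in\mathbb R^n$ and $r>0$ put $\varphi_{z,r}(x):=\max\{1-|x-z|/r,\,0\}$, and let
\[I(x,y):=\int_0^\infty\!\!\int_{\mathbb R^n}\varphi_{z,r}(x)\,\varphi_{z,r}(y)\,dz\,\frac{dr}{r^{n+s+1}}.\]
This function is invariant under isometries of $\mathbb R^n$, and $I(tx,ty)=t^{-s}I(x,y)$ for $t>0$. If $|x-y|=1$, the inner integral vanishes for $r\leqslant1/2$, and is positive and $O(r^n)$ for $r>1/2$. So $I(x,y)$ is then a constant $C\in(0,\infty)$. If $x=y$, the inner integral is a positive multiple of $r^n$, and $I(x,x)=\infty$. Thus $I=C\kappa_\alpha$ everywhere.

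Integration with respect to $\nu\otimes\nu$ gives
\[C\,E_\alpha(\nu)=\int_0^\infty\!\!\int_{\mathbb R^n}\langle\varphi_{z,r},\nu\rangle^2\,dz\,\frac{dr}{r^{n+s+1}},\]
by Tonelli's theorem if $\nu\geqslant0$ and by Fubini's theorem if $E_\alpha(|\nu|)<\infty$. Since $\langle\varphi_{z,r},\mu_j\rangle\to\langle\varphi_{z,r},\mu\rangle$ for all $z$ and $r$, Fatou's lemma completes the proof.
\end{proof}

\subsection{Sets that are not $\alpha$-thin at infinity}
As in \cite{KM,DOSW}, we describe thinness at infinity by a Wiener series.

\begin{definition}\label{d-thin}
A closed set $F\subset\mathbb R^n$ is {\it not $\alpha$-thin at infinity\/} if
\begin{equation}\label{wiener}
\sum_{k\geqslant1}2^{-ks}c_\alpha(F_k)=\infty,\quad\text{where }F_k:=\{y\in F:\ 2^k\leqslant|y|\leqslant2^{k+1}\}.
\end{equation}
\end{definition}

\begin{remark}\label{r-thin}
In \cite{DFHSZ}, where $\alpha\leqslant2$, the same phrase means that $F$ is unbounded and that $0$ is an $\alpha$-regular point of the image $F^*$ of $F\setminus\{0\}$ under $x\mapsto x^*:=x/|x|^2$. The two definitions are known to agree (see \cite[Section~2]{DOSW}), and we check the implication that we need. By Wiener's criterion \cite[Theorem~5.2]{L}, $0$ is $\alpha$-regular for $F^*$ if and only if
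\[\sum_{k\geqslant1}2^{ks}c_\alpha\bigl(F^*\cap\{2^{-k-1}\leqslant|x|<2^{-k}\}\bigr)=\infty.\]
The set in the $k$th term lies in $F_k^*$. For $x,y\in F_k$ we have $|x^*-y^*|=|x-y|/(|x||y|)\leqslant4^{-k}|x-y|$, so that $c_\alpha(F_k^*)\leqslant4^{-ks}c_\alpha(F_k)$. This gives (\ref{wiener}).
\end{remark}

\begin{lemma}\label{l-mass}
Let $F$ be closed and not $\alpha$-thin at infinity, and let $\mu$ be a bounded signed measure with $\mu(\mathbb R^n)>0$. Then $E_\alpha(\mu,\gamma)>0$ for some bounded $\gamma\in\mathcal E_\alpha^+(F)$.
\end{lemma}

\begin{proof}
Put $\gamma_k:=\gamma_{F_k}$, $a_k:=U_\alpha^{\gamma_k}(0)$ and $R_k:=\{x:\ 2^{k-1}<|x|<2^{k+2}\}$. Since $a_k\geqslant2^{-(k+1)s}c_\alpha(F_k)$, we have $\sum a_k=\infty$ by (\ref{wiener}). On the other hand $\sum|\mu|(R_k)<\infty$, because no point lies in more than three of the $R_k$. There is therefore a sequence of indices $k\to\infty$ along which
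\begin{equation}\label{sub}
a_k>0\quad\text{and}\quad|\mu|(R_k)/a_k\to0.
\end{equation}
For these $k$ consider
\[h_k(x):=\frac{U_\alpha^{\gamma_k}(x)}{a_k}=\int\Bigl(\frac{|y|}{|x-y|}\Bigr)^{s}\,\frac{d\gamma_k(y)}{a_k|y|^s}.\]
This is the mean of $(|y|/|x-y|)^s$ with respect to a probability measure on $F_k$, so $h_k(x)\to1$ for each fixed $x$. Moreover $0\leqslant h_k\leqslant2^s$ off $R_k$, since $|x-y|\geqslant|y|/2$ whenever $x\notin R_k$ and $y\in F_k$. Now write
\[\frac{E_\alpha(\mu,\gamma_k)}{a_k}=\int_{\mathbb R^n\setminus R_k}h_k\,d\mu+\int_{R_k}h_k\,d\mu.\]
The first integral tends to $\mu(\mathbb R^n)>0$ by dominated convergence. By (\ref{equil}), the second is at most $2^s|\mu|(R_k)/a_k$ in absolute value, and so tends to $0$ by (\ref{sub}). Hence $\gamma:=\gamma_k$ has the required property for all large $k$ in the sequence.
\end{proof}

\section{The constrained minimum $\alpha$-Riesz energy problem for a generalized condenser}\label{sec-pr}

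From now on $\mathbf A=(A_1,A_2)$, where $A_2\subset\mathbb R^n$ is closed and not $\alpha$-thin at infinity, and $A_1$ is a Borel set disjoint from $A_2$. A {\it constraint\/} is a measure $\xi\in\mathcal E_\alpha^+(A_1)$ with $\xi(A_1)>1$. The {\it external field\/} $f$ is assumed to satisfy
\begin{equation}\label{f0}
f=0\text{ \ n.e.\ on \ }A_2
\end{equation}
and to fall under one of the following two cases:
\begin{itemize}
\item[I.] $f:\mathbb R^n\to[0,\infty]$ is l.s.c.;
\item[II.] $f=U_\alpha^\omega$ for some signed measure $\omega\in\mathcal E_\alpha$.
\end{itemize}
The {\it $f$-weighted energy\/} of $\mu\in\mathcal E_\alpha$ is $G_{\alpha,f}(\mu):=\|\mu\|_\alpha^2+2\langle f,\mu\rangle$.

We introduce the {\it relaxed class}
\[\mathcal R:=\bigl\{\nu-\theta:\ \ 0\leqslant\nu\leqslant\xi,\ \ \nu(\mathbb R^n)=1,\ \ \theta\in\mathcal E_\alpha^+(A_2),\ \ \theta(\mathbb R^n)\leqslant1\bigr\},\]
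a convex subset of $\mathcal E_\alpha$. As $A_1\cap A_2=\varnothing$, the measures $\nu$ and $\theta$ are the positive and negative parts of $\nu-\theta$. To treat both types of field at once, put $\psi:=f$ and $\omega:=0$ in Case~I, and $\psi:=0$ in Case~II. By (\ref{f0}), for every $\mu\in\mathcal R$,
\begin{align}
G_{\alpha,f}(\mu)&=\|\mu\|_\alpha^2+2\langle f,\mu^+\rangle\label{G1}\\
&=\|\mu+\omega\|_\alpha^2-\|\omega\|_\alpha^2+2\langle\psi,\mu^+\rangle.\label{G2}
\end{align}
In particular $G_{\alpha,f}(\mu)\geqslant-\|\omega\|_\alpha^2$, and $G_{\alpha,f}(\mu)$ is finite exactly when $f$ is $|\mu|$-integrable. The {\it admissible class\/} of \cite{DFHSZ} is thus
\[\mathcal E_{\alpha,f}^\xi(\mathbf A,\mathbf 1):=\bigl\{\mu\in\mathcal R:\ \mu^-(A_2)=1,\ G_{\alpha,f}(\mu)<\infty\bigr\}.\]

\begin{problem}\label{pr}
Assuming that $\mathcal E_{\alpha,f}^\xi(\mathbf A,\mathbf 1)$ is nonempty, find a measure $\lambda_{\mathbf A}^\xi$ that minimizes $G_{\alpha,f}$ over this class.
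\end{problem}

\section{Main result}

We retain the assumptions of Section~\ref{sec-pr} on $\mathbf A$, $\xi$ and $f$.

\begin{theorem}\label{th-main}
Let $0<\alpha<n$. Suppose that $\mathcal E_{\alpha,f}^\xi(\mathbf A,\mathbf 1)\ne\varnothing$ and that $\xi(A_1)<\infty$. Then, in both Case~{\rm I} and Case~{\rm II}, Problem~{\rm\ref{pr}} has exactly one solution. This solution is also the unique minimizer of $G_{\alpha,f}$ over $\mathcal R$.
\end{theorem}

Theorem~\ref{th-main} contains \cite[Theorem~6.1]{DFHSZ}. Indeed, the condensers considered there satisfy our assumptions by Remark~\ref{r-thin}, and the constraints and Case~I are the same as ours. In Case~II of \cite{DFHSZ} one has $f=U_\alpha^{\zeta-\zeta'}$, where $\zeta\in\mathcal E_\alpha$ and $\zeta'$ is the balayage of $\zeta$ onto $A_2$, that is, the measure of finite energy on $A_2$ whose potential equals $U_\alpha^\zeta$ n.e.\ on $A_2$. This is our Case~II with $\omega=\zeta-\zeta'$.

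The proof is given in Section~\ref{sec-proof}. It does not use the following two remarks.

\begin{remark}
In the setting of \cite{DFHSZ}, the last assertion of the theorem also yields the relation $\lambda^-=(\lambda^+)'$ for $\lambda=\lambda_{\mathbf A}^\xi$, found in \cite[Theorem~5.2]{DFHSZ}. The balayage $(\lambda^+)'$ is the point of $\mathcal E_\alpha^+(A_2)$ nearest to $\lambda^+$, and its mass is at most $1$ \cite[Theorems~3.1, 3.11]{FZ}. By (\ref{G1}), the measure $\lambda^+-(\lambda^+)'$ then minimizes $G_{\alpha,f}$ over $\mathcal R$, and so equals $\lambda$.
\end{remark}

\begin{remark}
The construction in \cite[Theorem~6.2]{DFHSZ} shows, for every $\alpha\in(0,n)$, that the hypothesis $\xi(A_1)<\infty$ cannot be dropped. Let $c_\alpha(A_1)=\infty$, and let Case~II hold with $f\geqslant0$ n.e. Since (\ref{wiener}) forces $c_\alpha(A_2)=\infty$, there are probability measures $\nu_j\in\mathcal E_\alpha^+(A_1)$ and $\theta_j\in\mathcal E_\alpha^+(A_2)$ of norm at most $2^{-j}$. The sum $\xi:=\sum_{j\geqslant1}\nu_j$ has energy at most $1$, hence is finite on compact sets, and is a constraint. The measures $\nu_j-\theta_j$ are admissible and $G_{\alpha,f}(\nu_j-\theta_j)\to0$. But $G_{\alpha,f}>0$ on the admissible class by (\ref{G1}), so the infimum is not attained.
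\end{remark}

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

Let $w$ be the infimum of $G_{\alpha,f}$ over $\mathcal R$. It is finite, by (\ref{G2}) and because the admissible class is nonempty.

\subsection{The relaxed problem has a solution}
Choose $\mu_j=\nu_j-\theta_j\in\mathcal R$ with $G_{\alpha,f}(\mu_j)\to w$. By (\ref{G2}) the norms $\|\mu_j+\omega\|_\alpha$ are bounded. Since $0\leqslant\nu_j\leqslant\xi$, so are the norms
\begin{equation}\label{bd}
\|\theta_j\|_\alpha\leqslant\|\xi\|_\alpha+\|\omega\|_\alpha+\|\mu_j+\omega\|_\alpha.
\end{equation}
After passing to a subsequence, $\nu_j\to\nu$ and $\theta_j\to\theta$ vaguely. Then $0\leqslant\nu\leqslant\xi$, and $\theta$ is a positive measure on the closed set $A_2$. Its energy is finite by (\ref{bd}) and Lemma~\ref{l-lsc}. Applying (\ref{lsc}) with the constant function $1$ to the positive measures $\theta_j$, $\nu_j$ and $\xi-\nu_j$, we get
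\[\theta(\mathbb R^n)\leqslant1,\qquad\nu(\mathbb R^n)\leqslant1,\qquad(\xi-\nu)(\mathbb R^n)\leqslant\xi(\mathbb R^n)-1.\]
As $\xi$ is bounded, the last two inequalities give $\nu(\mathbb R^n)=1$. Hence $\lambda:=\nu-\theta\in\mathcal R$.

Now apply Lemma~\ref{l-lsc} to $\mu_j+\omega\to\lambda+\omega$, and (\ref{lsc}) to $\psi$ and $\nu_j\to\nu$. By (\ref{G2}) we obtain $G_{\alpha,f}(\lambda)\leqslant w$, and so $G_{\alpha,f}(\lambda)=w$.

\subsection{No mass is lost}
Suppose that $\theta(\mathbb R^n)<1$. Then $\lambda(\mathbb R^n)>0$, and Lemma~\ref{l-mass} provides a bounded $\gamma\in\mathcal E_\alpha^+(A_2)$ with $E_\alpha(\lambda,\gamma)>0$. For small $t>0$ the measure $\lambda-t\gamma=\nu-(\theta+t\gamma)$ belongs to $\mathcal R$, and (\ref{G1}) gives
\[G_{\alpha,f}(\lambda-t\gamma)=w-2tE_\alpha(\lambda,\gamma)+t^2\|\gamma\|_\alpha^2<w,\]
a contradiction. Thus $\theta(\mathbb R^n)=1$, and $\lambda$ is admissible. Since it minimizes $G_{\alpha,f}$ over the larger class $\mathcal R$, it solves Problem~\ref{pr}, and the minimum in that problem is $w$.

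\subsection{Uniqueness}
Let $\tilde\lambda\in\mathcal R$ also satisfy $G_{\alpha,f}(\tilde\lambda)=w$, as any solution of Problem~\ref{pr} must. We use the usual convexity argument: $(\lambda+\tilde\lambda)/2\in\mathcal R$, and by the parallelogram identity
\[w\leqslant G_{\alpha,f}\Bigl(\frac{\lambda+\tilde\lambda}{2}\Bigr)=w-\frac14\|\lambda-\tilde\lambda\|_\alpha^2.\]
Hence $\tilde\lambda=\lambda$, and the theorem is proved.\qed

\end{document}
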